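\documentclass[10pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sm}{\setminus}

\title{Immersion-Closed Classes, Universal Obstructions, and $\omega^2$-WQO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A quasi-ordering is an $\omega^2$-well-quasi-ordering if its downward closed sets are well-quasi-ordered by inclusion. Paul, Protopapas, and Thilikos showed that under this condition every monotone graph parameter has a finite universal obstruction. The minor and immersion relations are conjectured to satisfy it. We prove the conjecture for immersions on the class of all $4$-edge-connected graphs, on the class of all Eulerian graphs, and on every class of multigraphs of bounded treewidth, with no bound on the degrees. More generally, we prove it whenever a wall can have only boundedly many diagonal vertices that are pairwise separated by $3$-edge-cuts. On each of these classes, every immersion-monotone parameter therefore has a finite universal obstruction, and every class property can be tested in polynomial time. The conjectures for arbitrary graphs remain open.
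\end{abstract}

\section{Introduction}

A graph has large cutwidth precisely when it contains, as an immersion, many parallel edges, a large star, or a large complete subcubic tree (see \cite{PPT}). Thus three increasing sequences of graphs account for the parameter at all of its values simultaneously. Paul, Protopapas, and Thilikos \cite{PPT} call such a family of sequences a \emph{universal obstruction}, and they ask whether every monotone parameter has a finite one.

\paragraph{Well-quasi-ordering of graph classes.}
Robertson and Seymour proved that graphs are well-quasi-ordered by minors \cite{RS20} and by immersions \cite{RS23}. This gives finitely many obstructions for each separate value of a parameter. To obtain a finite universal obstruction, \cite{PPT} assumes that the \emph{closed classes} are well-quasi-ordered by inclusion, that is, that the relation is an \emph{$\omega^2$-well-quasi-ordering}. The general finiteness theorems of \cite{PPT} depend on this assumption, which is open for both relations.

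The main positive result is the theorem of Thomas \cite{Th} that graphs of treewidth at most $t$ are better-quasi-ordered, and hence $\omega^2$-well-quasi-ordered, by minors. More recently, Georgakopoulos \cite{Ge} found equivalent forms of the better-quasi-ordering conjecture, and finite class obstruction sets have been determined for particular properties \cite{KMT}. For immersions, we know of no published counterpart of Thomas's theorem.

\paragraph{The result.}
A \emph{wall} is a subdivided hexagonal grid. Its \emph{diagonal vertices} are the degree-three vertices along its main diagonal, one in each inner row, as in \cite{CDKS}.

\begin{definition}
A graph $G$ is \emph{$k$-rich} if, among any $k$ diagonal vertices of any wall in $G$, some two are joined by four edge-disjoint paths in $G$.
\end{definition}

\begin{theorem}\label{main}
For every $k\ge 2$, the $k$-rich graphs are $\omega^2$-well-quasi-ordered by immersion.
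\end{theorem}

Two diagonal vertices are joined by three edge-disjoint paths inside the wall. Hence every graph without an edge-cut of size three is $2$-rich. Graphs of bounded treewidth have no large walls at all.

\begin{corollary}\label{classes}
The following classes are $\omega^2$-well-quasi-ordered by immersion: the $4$-edge-connected graphs, the Eulerian graphs, and, for every $t$, the multigraphs of treewidth at most $t$.
\end{corollary}

The last case is the analogue for immersions of the $\omega^2$ part of Thomas's theorem. None of these classes (with $t\geq1$) lies in a proper immersion-closed class, since every graph immerses in a star with multiple edges. Section~\ref{consequences} draws the consequences for parameters and class properties.

We do not prove the conjecture for all graphs. Between cubic graphs, immersions and minors coincide. Removing richness from Theorem~\ref{main} would therefore settle the minor conjecture for cubic graphs.

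\paragraph{The proof and its sources.}
A counterexample consists of graphs $G_{ij}$, $i<j$, such that $G_{ij}$ does not immerse in $G_{jl}$. Each $G_{jl}$ has to exclude only finitely many graphs, and these do not depend on $l$. In Section~\ref{single} we use this to enlarge $G_{jl}$ so that it splits into \emph{atoms}, whose number is bounded in terms of $j$, and in each of which everything that occurs can be repeated. In Section~\ref{arrays} we find a tangle for which the pieces behind cuts of constant size cause no difficulty. A minimal bad array argument handles the atoms with many edges linked to this tangle. Finally we embed the atoms one at a time and join them through the tangle.

Minimal bad arrays are due to Nash-Williams \cite{NW}. Our descent through pieces with growing boundaries is modelled on arguments for trees with a gap condition \cite{Kr}. Folios come from \cite{RS13}. The alternative between a label that is plentiful and one that is confined to a small part of the graph runs through the Graph Minors series, including \cite{RS23}. Tangles of edge-cuts were developed by Liu \cite{Liu}, and the role of $4$-edge-connectivity for immersions is known from \cite{CDKS,DK,Wo}. The proof of Theorem~\ref{main} uses neither \cite{RS20} nor \cite{RS23}.

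\section{Background concepts}

\subsection{Order theory}

\paragraph{$\omega^2$-well-quasi-orderings.}
We take as the definition that the downward closed sets are well-quasi-ordered by inclusion. See \cite{Ja,PPT} for equivalent forms. If this fails, there are downward closed sets with $D_i\not\subseteq D_j$ for all $i<j$. Choosing $q_{ij}\in D_i\sm D_j$, we obtain
\begin{equation}\label{rado}
q_{ij}\not\leqslant q_{jl}\qquad\text{for all } i<j<l.
\end{equation}

\paragraph{Arrays.}
The letter $X$ denotes an infinite set $\{x_0<x_1<\cdots\}\subseteq\N$, and $X^+=X\sm\{x_0\}$. An \emph{array} with \emph{domain} $M$ is a Borel map from the infinite subsets of an infinite set $M\subseteq\N$ to a countable set. \emph{Thinning} replaces $M$ by an infinite subset. A statement holds \emph{eventually} if it holds for all $X\subseteq M$ with $x_0$ large enough. We always make choices by taking the first candidate in a fixed enumeration, so all maps below are Borel.

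By the Galvin--Prikry theorem \cite{GP}, an array with finite range is constant after thinning. We use this and the following consequences without comment.
\begin{itemize}
\item Countably many successive thinnings can be combined by diagonalization. Each conclusion then holds eventually.
\item After thinning, an $\N$-valued array $f$ is constant or tends to infinity with $x_0$.
\item If $f$ tends to infinity and $g\colon\N\to\N$, then after thinning $f(X^+)\ge g(x_0)$ for all $X$.
\end{itemize}

We need the minimal bad array lemma for a relation that need not be transitive. The proof is Simpson's \cite{Si}. In applications, all data attached to $X$ count as part of the value at $X$.

\begin{lemma}\label{mba}
Let $\sqsubseteq$ be a well-founded partial-ordering and $\to$ a binary relation on a countable set, such that $a\to b\sqsubseteq b'$ implies $a\to b'$. Call an array $f$ \emph{bad} if $f(X)\not\to f(X^+)$ for all $X$. Then, after thinning, every bad array lies above a bad array that is \emph{minimal}: on no subdomain does a bad array lie strictly below it everywhere.
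\end{lemma}
\begin{proof}
Suppose not. Starting from the given array, we construct bad arrays $f_\alpha$ with domains $M_\alpha$, $\alpha<\omega_1$, such that, for $\alpha<\beta$, the set $M_\beta\sm M_\alpha$ is finite and $f_\beta(X)\sqsubset f_\alpha(X)$ for all $X\subseteq M_\alpha\cap M_\beta$. By well-foundedness, each $X$ lies in only finitely many $M_\alpha$.

At stage $\beta$, take an infinite $N\subseteq M_0$ almost contained in all earlier domains. For $X\subseteq N$, let $\alpha(X)$ be the last index with $X\subseteq M_{\alpha(X)}$. Since $\alpha(X)\le\alpha(X^+)$, the array $f_{\alpha(X)}(X)$ is bad. Let $f_\beta$ witness that it is not minimal.

Some $M_\gamma$ is a condensation point, in $2^{\N}$, of the family $(M_\alpha)_{\alpha<\omega_1}$. Choose alternately $x_n>x_{n-1}$ in $M_\gamma\cap\bigcap_{i<n}M_{\alpha_i}$ and a new index $\alpha_n$ with $x_0,\dots,x_n\in M_{\alpha_n}$. The resulting $X$ lies in every $M_{\alpha_n}$, a contradiction.
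\end{proof}

\subsection{Graph theory}

\paragraph{Graphs.}
Graphs are finite and loopless, and may have parallel edges. An \emph{immersion} of $H$ in $G$ maps vertices injectively to vertices, and edges to edge-disjoint paths between the images of their ends. In the proof, each vertex is either \emph{real} or \emph{dummy}, and real vertices must be mapped to real vertices. The graphs of Theorem~\ref{main} have only real vertices.

We fix $k$. Contracting a connected set preserves $k$-richness, because walls lift and edge-disjoint paths project. Gluing two $k$-rich graphs at one vertex also preserves it.

\paragraph{Cuts.}
For $A\subseteq V=V(G)$, the \emph{boundary} $\partial A$ is the set of edges with exactly one end in $A$, and $d(A)=|\partial A|$ is the \emph{order} of $A$. An edge is \emph{incident} with $A$ if it has at least one end in $A$. We use the standard inequalities
\[
d(A)+d(B)\ge d(A\cap B)+d(A\cup B),\qquad d(A)+d(B)\ge d(A\sm B)+d(B\sm A).
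\]
A set $A\subseteq B$ is \emph{taut} in $B$ if $d(C)\ge d(A)$ whenever $A\subseteq C\subseteq B$. By Menger's theorem, this means that $\partial A$ is joined to $\partial B$ by $d(A)$ edge-disjoint paths through $B\sm A$. If $A$ is taut in $B$ and $D\subseteq B$, the first inequality shows that $A\cap D$ is taut in $D$. It follows that tautness is transitive. The components of a taut set are taut.

\begin{lemma}[Uncrossing]\label{uncross}
Let $U\subseteq K_1\cup\dots\cup K_n$. Choose sets $Q_i\subseteq K_i$ covering $U$ that minimize $\sum d(Q_i)$ and, subject to this, $\sum|Q_i|$. Then the $Q_i$ are disjoint, and $Q_i$ is taut in $K_i$.
\end{lemma}
\begin{proof}
Tautness is immediate. If $Q_i$ meets $Q_j$, the second inequality lets us replace $Q_i$ by $Q_i\sm Q_j$, or $Q_j$ by $Q_j\sm Q_i$.
\end{proof}

The next lemma and its proof are standard (see \cite{CHR}).

\begin{lemma}\label{reroute}
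Let each of $\mathcal P$ and $\mathcal Q$ be a family of edge-disjoint paths with chosen directions. Each path of $\mathcal P$ can be kept, or diverted onto a final segment of a path of $\mathcal Q$, so that the resulting trails and all but $|\mathcal P|$ paths of $\mathcal Q$ are edge-disjoint.
\end{lemma}
\begin{proof}
Join $P\in\mathcal P$ to $Q\in\mathcal Q$ once for each edge they share. Let $P$ prefer its earlier edges and $Q$ its later ones. Take a stable matching and divert each matched $P$ at its matched edge. An edge used twice by the new trails and the unmatched paths of $\mathcal Q$ would violate stability.
\end{proof}

\paragraph{Models.}
Let $K\subseteq V(H)$ and $B\subseteq V(G)$. A \emph{model} of $K$ in $B$ consists of an immersion of $H[K]$ in $G[B]$ and one further path for each $e\in\partial K$. This path starts at the image of the end of $e$ in $K$, runs through $B$, and finishes with an edge of $\partial B$, its \emph{terminal}. All paths are edge-disjoint. A model of $K$ gives a model of every set taut in $K$, with some of the same terminals.

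A \emph{task} for $B$ consists of such a set $K$, a choice of distinct terminals for $\partial K$, and a pairing of some other edges of $\partial B$. The set $B$ \emph{performs} the task if it contains a model with these terminals and further edge-disjoint paths joining the pairs. We say that $B$ \emph{$r$-hosts} $K$ if $d(K)\le r\le d(B)$ and $B$ performs every task with the set $K$ that involves at most $r$ edges of $\partial B$.

\paragraph{Tangles.}
A \emph{tangle} of order $\theta$ is a family of vertex sets of order less than $\theta$, called \emph{small}, such that
\begin{itemize}
\item if $d(A)<\theta$, then $A$ or $V\sm A$ is small;
\item no three small sets cover $V$;
\item no set $V\sm\{v\}$ is small.
\end{itemize}
Complements of small sets are \emph{big}. A subset of a small set is small if its order is less than $\theta$. A union of small sets is small if their orders sum to less than $\theta$. A graph has a tangle of order $\theta\ge1$ if and only if its carving width is at least $\theta$ \cite{RS10}. A class has bounded carving width if and only if it has bounded degree and bounded treewidth \cite{Bi}.

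A small set $B\subseteq W$ is \emph{firm in $W$} if no small set between $B$ and $W$ has smaller order. It is \emph{firm} if it is firm in $V$. An edge set $Z$ is \emph{free} if every small set $S$ is incident with at most $d(S)$ edges of $Z$. It is \emph{independent of} $Y$ if $Y\cap Z=\emptyset$ and $Y\cup Z$ is free. In a connected graph, single edges are free.

Let $B$ be firm and $2d(B)<\theta$. Then $\partial B$ is free. Indeed, let $S$ be small with $d(S)<d(B)$. Since $d(B\cup S)\ge d(B)$, the set $S\sm B$ sends no more edges to $B$ than to $V\sm(B\cup S)$. Every other edge of $\partial B$ incident with $S$ leaves $S$ from $S\cap B$. So $S$ is incident with at most $d(S)$ edges of $\partial B$. By submodularity, sets taut in $B$ are firm. Finally, if $G$ is connected then so is $V\sm B$, since adding a small component of $V\sm B$ to $B$ would lower its order.

\section{Routing in a tangle}\label{routing}

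In this section we show that free sets can be linked in any prescribed way, and that a failure of independence has a bounded cause.

A \emph{router} of order $t$ is a family of $t$ edge-disjoint connected subgraphs, each with at least one edge, any two of which share a vertex. A tangle of a subgraph $H$ \emph{controls} the router if every member meets every big set of order less than $t$. We use two known results. The second is the linkage theorem for clique minors, applied to the line graph.

\begin{proposition}[\cite{CDKS}]\label{grid}
For every $t$ there is $b$ with the following property. If $b$ diagonal vertices of a wall in $G$ are pairwise joined by four edge-disjoint paths, then the $(t\times t)$-grid has an immersion in $G$ that maps every vertex to one of them.
\end{proposition}

\begin{proposition}[{\cite[Section 5]{RS13}}]\label{clique}
Let $Z$ be an edge set in a graph $G$ with a router of order at least $2|Z|$. Suppose that, for every set $J$ of fewer than $|Z|$ edges, the component of $G-J$ containing the members that avoid $J$ contains an edge of $Z$. Then, for every partition of $Z$, there are edge-disjoint connected subgraphs, one containing each part.
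\end{proposition}

\begin{lemma}\label{router}
For every $t$ there is $\theta$ with the following property. Let $H\subseteq G$, and suppose that among any $k$ diagonal vertices of a wall in $H$, two are joined by four edge-disjoint paths in $G$. Then every tangle of $H$ of order at least $\theta$ controls a router of order $t$ in $G$.
\end{lemma}
\begin{proof}
If a vertex of $H$ lies in no small set of order less than $t$, then it has degree at least $t$, and any $t$ of its edges form the router. So assume that each $v\in V(H)$ lies in such a set $S_v$.

Let $s$ be large and $\theta\ge st$. For a vertex separation $(A,B)$ of $H$ of order less than $s$, put $S=\bigcup_{v\in A\cap B}S_v$. The sets $S$, $A\sm S$, and $B\sm S$ partition $V(H)$ and have order less than $st$. Since $S$ is small, exactly one of the other two is big. Orient the separation towards that one. The opposite side lies in a small set, so this defines a tangle of vertex separations in the sense of \cite{RS10}. By \cite[(2.3)]{RST}, there is a large wall no row of which lies on the small side of a separation of order less than $t$. In particular, a small set of order less than $t$ contains no row. It therefore meets fewer than $t$ rows, and contains fewer than $t$ diagonal vertices.

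Being joined by four edge-disjoint paths is an equivalence relation with fewer than $k$ classes on the diagonal vertices. Apply Proposition~\ref{grid} to a largest class. The $i$th member of the router is the image of the $i$th row together with the $i$th column of the grid.
\end{proof}

For $D\subseteq V$, let $G_D$ be obtained by deleting $D$ but keeping each edge of $\partial D$ as a pendant edge.

\begin{lemma}[Linking]\label{link}
For every $z$ there is $\theta$ with the following property. In a $k$-rich graph with a tangle of order at least $\theta$, let $Z$ be a free set of at most $z$ edges, and let $D$ be a small set with $\partial D\subseteq Z$. Then, for every partition of $Z$, there are edge-disjoint connected subgraphs of $G_D$, one containing each part.
\end{lemma}
\begin{proof}
As $Z$ is free, none of its edges lies inside $D$. Take a controlled router of order $3z$. At least $2z$ members avoid $\partial D$, and hence $D$. Suppose that the condition of Proposition~\ref{clique} fails in $G_D$ for a set $J$, and let $T$ be the set of vertices of $V\sm D$ in the relevant component. Then $\partial T\subseteq J$, and $V\sm T$ is small. Every edge of $Z$ is incident with $V\sm T$ or belongs to $J\sm\partial T$. Thus $|Z|\le|J|$, a contradiction.
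\end{proof}

\begin{lemma}[Confinement]\label{confine}
For every $r$ there is $f$ with the following property. In a $k$-rich graph with a tangle of order greater than $f$, let $Y$ be a set of at most $r$ edges. Then some small set $Y^*$ of order at most $f$ contains every connected small set of order at most $r$ that is incident with $Y$. Moreover, if $Y$ is free and $|Y|+2z\le r$, then
\begin{enumerate}
\item[(a)] every free set of at most $z$ edges that is not independent of $Y$ has an edge that lies in $Y$ or is incident with $Y^*$;
\item[(b)] every connected firm set of order at most $z$ whose boundary is not independent of $Y$ lies in $Y^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a controlled router of order $r+1$. Each small set of order at most $r$ is disjoint from some member $R$. Fix $R$ and an end $v$ of an edge of $Y$. By the bound on important cuts (\cite{Ma}, \cite[Section 8.2]{PA}), there are at most $4^r$ sets of order at most $r$, all disjoint from $R$, such that every connected set of order at most $r$ that contains $v$ and avoids $R$ lies in one of them. These sets are small. Let $Y^*$ be their union over all $v$ and $R$.

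Suppose that $Y$ and $Z$ are disjoint free sets whose union is not free. Some connected small set $S$ witnesses this. It has order less than $|Y|+|Z|$ and is incident with both $Y$ and $Z$. This gives (a). If $Z=\partial B$ with $B$ as in (b), then $S\cup B\subseteq Y^*$. If instead $\partial B$ meets $Y$, then $B\subseteq Y^*$ directly.
\end{proof}

Whenever we write $Y^*$, we take $r$ large enough for the sets under discussion.

\section{The structure of a single graph}\label{single}

In this section we fix $h\ge2$, which will bound the size of the graphs to be excluded. \emph{Bounded} means bounded in terms of $k$ and $h$.

\subsection{Normal graphs}

A \emph{rooted} graph has a distinguished dummy vertex $o$, and immersions between rooted graphs preserve it. A rooted graph is \emph{real} if all its other vertices are real. The \emph{profile} of a rooted graph is the set of real rooted graphs that immerse in it and have at most $h$ non-root vertices, each of degree at most $h$. The number of profiles is bounded.

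\begin{definition}
Given $\ell$ and $\theta$, a rooted graph is \emph{prenormal} if it is obtained from a connected $k$-rich rooted graph, its \emph{frame}, by attaching objects of two kinds to non-root dummy vertices $z$:
\begin{itemize}
\item \emph{heavy vertices}, which are real vertices joined to $z$ by at least $h$ edges;
\item \emph{flaps}, which are normal graphs whose root has degree at most $\ell$ and is identified with $z$.
\end{itemize}
Each flap at $z$ must occur there in at least $2h$ copies. If anything is attached to $z$, one of its flaps must be a single dummy leaf. The graph is \emph{normal} if, in addition, its frame has carving width less than $\theta$.
\end{definition}

The definition is recursive, and normal graphs are $k$-rich. When a flap is viewed as a vertex set, we omit $z$.

\begin{lemma}\label{normal}
There are bounded $\ell$ and $\theta$ with the following property. For every prenormal graph $G$ with root degree at most $\ell$, there is a normal graph $G'$ with the same root degree and the same profile, such that every real rooted graph that immerses in $G$ immerses in $G'$.
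\end{lemma}
\begin{proof}
We use induction on the number of vertices of the frame $F$. We may assume that $F$ has a tangle of order $\theta$. The bounds below do not depend on $\theta$, and we choose $\theta$ much larger than all of them.

\emph{Units.} Call a vertex of $F$ \emph{high} if it is incident with a free set of $h^2$ edges. Any such set is a \emph{port set} of the vertex. We claim that
\begin{equation}\label{low}
\begin{minipage}{.85\textwidth}
if $Y$ is a bounded free set and $v$ has no port set independent of $Y$, then $v$ lies in a small set of bounded order.
\end{minipage}
\end{equation}
Indeed, take a maximal set $Z$ of edges at $v$ that is independent of $Y$. Every other edge at $v$ lies in $Y$ or is incident with $(Y\cup Z)^*$. So $v$ belongs to $(Y\cup Z)^*$ or has bounded degree.

Let $\ell\geq1$ be the bound in \eqref{low} for $Y=\emptyset$. A \emph{unit} is either a high vertex, or a connected firm set of order at most $\ell$, whose port set is its boundary. The units cover $V(F)$. The \emph{type} of a unit records its kind and the profile of the following rooted graph.
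\begin{itemize}
\item For a firm set, keep the set with its attachments and contract the rest of $F$ to a root.
\item For a high dummy vertex, take the vertex as the root, with its attachments.
\item For a high real vertex, take a root with one heavy vertex.
\end{itemize}

\emph{The core.} We find a firm set $S$ of bounded order, containing every unit that contains $o$, and a set $E$ of high vertices outside $S$. We require that, for every free set $Y\supseteq\partial S$ with $|Y|\le d(S)+h(\ell+h^2)$,
\begin{enumerate}
\item[(i)] every vertex of $E$ has a port set independent of $Y$;
\item[(ii)] for every other unit not contained in $S$, some unit of the same type is not contained in $S$, is not incident with $Y$, and has a port set independent of $Y$.
\end{enumerate}
Start with $E=\emptyset$ and $S=(\partial\{o\})^*$. Before each step, replace $S$ by a firm superset of no larger order, and remove from $E$ the vertices in $S$. If (i) fails for $v$, add to $S$ the set given by \eqref{low}. If (ii) fails for a type, then by Lemma~\ref{confine} every unit of that type lies in $S\cup Y^*$ or is a high vertex incident with $Y\cup\partial Y^*$. Add $Y^*$ to $S$ and these vertices to $E$. Each type fails at most once, and each failure of (i) shrinks $E$. So the process stops with $d(S)$ bounded.

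\emph{The new graph.} Uncross $S$ and the units not contained in $S$ into a partition of $V(F)$. The part $Q_0\subseteq S$ contains $o$. Split the other parts into components. Contract $V(F)\sm Q_0$ to a dummy vertex $z$, and attach to $z$ the following.
\begin{itemize}
\item For each part $Q$ of a firm unit, $2h$ copies of the normal graph given by induction for $Q$, with its attachments and with the rest of $F$ contracted to a root.
\item For each part that is a high real vertex, a heavy vertex of the same degree.
\item For each part that is a high dummy vertex, its attachments.
\item $2h$ dummy leaves.
\end{itemize}
Each contracted set is the complement of a firm set, so it is connected and has at least two vertices. Thus all new frames are $k$-rich and smaller than $F$. Call the resulting prenormal graph $G_0$. Routing the edges between different parts through $z$ shows that every real rooted graph that immerses in $G$ immerses in $G_0$. By induction it remains to show that the profile has not grown.

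Let $H$ be in the profile of $G_0$. Count all attachments coming from one high vertex as a single object. Then the immersion uses at most $h$ of the objects attached to $z$. Its trace on each of them lies in the profile of the corresponding unit, because parts are taut in their units. Use (i) to choose port sets for the objects coming from $E$. Then use (ii) to choose, one at a time, a unit of the right type for each remaining object. Together with $\partial S$, the chosen ports form a free set $Z$.

The chosen units are disjoint from each other and from $S$. Indeed, a unit chosen by (ii) is connected, is not incident with earlier ports, and by freeness cannot lie inside an earlier firm unit. As $Q_0$ is taut in $S$, the graph $H$ immerses in the graph formed from $S$ and the chosen units, with their attachments, by leading all edges of $Z$ to a new dummy vertex. Apply Lemma~\ref{link}, with $D$ the union of $S$ and the chosen firm units. It replaces the passages through the new vertex by edge-disjoint paths in $F$. Thus $H$ immerses in $G$.
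\end{proof}

\subsection{Stars and strips}

Let $G$ be a normal graph with at most $h$ \emph{marked} vertices, none of them heavy. Open every flap that contains a marked vertex, at any depth, by adding its frame to the frame of $G$. We call the result the \emph{top frame}. It is glued from frames at single vertices, with at most $h+1$ frames at each vertex, so it has bounded carving width. Every unopened flap still has at least $h$ copies.

A \emph{star} consists of a vertex, its \emph{centre}, together with the heavy vertices and unopened flaps attached to it. The centre is a vertex of the top frame or a non-root vertex of the frame of a flap. The \emph{top stars}, those centred in the top frame, partition $V(G)$.

A \emph{lane} of width $w\ge1$ is a sequence of disjoint connected sets $L_1,\dots,L_n$, its \emph{blocks}, with the following properties. Each block is a union of at least two top stars. There are disjoint sets $E_0,\dots,E_n$ of $w$ edges each with $\partial L_i=E_{i-1}\cup E_i$. There are $w$ edge-disjoint \emph{strands}, which are trails of the top frame passing through $E_0,L_1,E_1,\dots,L_n,E_n$ in order.

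The strands number the edges of each $E_i$. The \emph{folio} of an interval $L_i\cup\dots\cup L_j$ is the set of tasks that it performs in which $K$ has at most $h$ vertices, each of degree at most $h$. For each $w$ there are finitely many folios. Cutting paths at the common edges shows that the folio of a concatenation depends only on the folios of its factors.

\begin{definition}
A \emph{strip} is the middle block of a lane of width $w$ and length $2(h+w)+1$ in which all intervals have the same folio. The union of the lane is its \emph{envelope}. The envelope of a star is the star itself. An \emph{atom} is a star or a strip.
\end{definition}

A chain of any number of copies of a strip has the same folio as the strip.

\begin{lemma}\label{strip}
\begin{enumerate}
\item[(a)] There is a bounded $\kappa$ such that every atom has order at most $\kappa$.
\item[(b)] Any two disjoint sets of $p$ boundary edges of an atom $a$ are joined by $p$ edge-disjoint paths through $a$. Hence every vertex set $C$ satisfies $d(C\cup a)\le d(C)$ or $d(C\sm a)\le d(C)$.
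\item[(c)] If $w$ and $h$ are large enough in terms of $r$ and $k$, then every pairing of at most $r$ boundary edges of a strip of width $w$ is realized by edge-disjoint paths through it.
\end{enumerate}
\end{lemma}
\begin{proof}
For stars, (a) and the first part of (b) are clear. Consider the lane of a strip. After deleting fewer than $w$ edges, some block and some strand are intact. All intact blocks and strands then lie in one \emph{main} component. Orienting cuts towards the main component gives a tangle of order $\lfloor w/3\rfloor$ in the top frame. This proves (a).

Since the strip and its envelope have the same folio, we may find the paths in (b) and (c) in the envelope. Let $Z$ be a set of at most $w$ boundary edges of the envelope, and delete fewer than $|Z|$ edges. The strand segments from $Z$ to an intact block are edge-disjoint. So
\begin{equation}\label{maincomp}
\text{some edge of $Z$ lies in the main component.}
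\end{equation}
Menger's theorem now gives the paths in (b). For the last part of (b), let $p$ edges of $\partial a$ have their outer end in $C$, and let $q$ have it outside $C$. Then at least $\min\{p,q\}$ edges of $\partial C$ are incident with $a$. Moving $a$ to the majority side leaves exactly that many.

For (c), let $\Lambda$ be the graph on the envelope, with its boundary edges made pendant. Let $H$ be induced by all blocks except the first four and the last four. As above, $H$ has a tangle of large order. Suppose that at most three edges separate two vertices of $H$ in $\Lambda$. The component of one of these vertices lies strictly between two intact blocks, so the same edges separate them in $G$. Hence Lemma~\ref{router} applies to $H\subseteq\Lambda$ and gives a controlled router of order $2r$. After deleting fewer than $r$ edges, its intact members lie in the main component. Now \eqref{maincomp} and Proposition~\ref{clique} give (c).
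\end{proof}

\subsection{Partitions into atoms}

\begin{lemma}\label{cover}
Every union $U$ of top stars has a partition into top stars and strips, whose number is bounded in terms of $k$, $h$, and $d(U)$, such that the envelopes of the strips lie in $U$ and contain no marked vertex.
\end{lemma}
\begin{proof}
Take such a partition with as few atoms as possible, and suppose that it is very large. Contract its atoms in $G[U]$. The result has bounded degree, bounded treewidth, and at most $d(U)+1$ components. Let $\Gamma$ be a largest component. A long path in a carving of $\Gamma$ gives a long chain of nonempty proper subsets $A_1\subsetneq A_2\subsetneq\cdots$ whose order in $\Gamma$ is at most some bounded $c$.

We may assume that all $A_i$ have the same order, and that no set between the first and the last has smaller order. To see this, cut the chain into long segments. Either some segment has no set of order less than $c$ between its ends, or we can choose one such set for each segment and use induction on $c$. We may also assume that no layer $A_j\sm A_i$ contains a marked vertex or is incident with $\partial U$.

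By Menger's theorem, there are edge-disjoint paths that each cross every cut $\partial A_i$ once and together use all edges of these cuts. By Ramsey's theorem we may assume that each path uses either the same edge in all cuts or a different edge in each. Paths of the second kind contain all boundary edges of all layers, and so they meet every component of every layer. We may further assume that the partition of these paths by the components of $A_j\sm A_i$ is the same for all $i<j$.

Fix one class of this partition. The corresponding components of consecutive layers are the blocks of a lane, whose strands lift to the top frame by Lemma~\ref{strip}(b). By Ramsey's theorem once more, we can group the blocks so that all intervals have the same folio and each block contains at least two atoms. The middle block is a strip. Using it reduces the number of atoms, a contradiction.
\end{proof}

\begin{lemma}\label{children}
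There is a bounded $\lambda$ with the following property. Every strip $a$ of width $w$ has a partition into atoms $b_1,\dots,b_n$, properly contained in $a$ and with envelopes in $a$, such that for every $i$
\begin{enumerate}
\item[(a)] $d(b_1\cup\dots\cup b_i)\le\lambda$;
\item[(b)] at least $w/2$ edge-disjoint paths cross $a$ from end to end and use no edge inside $b_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lead the boundary edges at the two ends of $a$ to new vertices $s$ and $t$. Call a strip $c$ with envelope in $a$ \emph{blocking} if fewer than $w/2$ edge-disjoint $s$--$t$ paths avoid $c$. Take a maximal family of disjoint, inclusion-minimal blocking strips $c_1,c_2,\dots$. Let $d_i$ be the cut function after deleting $c_i$. By the argument of Lemma~\ref{strip}(b), some minimum $s$--$t$ cut for $d_i$ splits no $c_j$. Among these, choose one with a minimal side $A_i\ni s$.

Let $i\ne j$. If both $c_i\subseteq A_j$ and $c_j\subseteq A_i$ hold, then $A_i\cup A_j$ has order at most $d_i(A_i)+d_j(A_j)<w$. If neither holds, the same is true of $A_i\cap A_j$. The strands exclude both cases. So, say, only $c_i\subseteq A_j$ holds. Then
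\[
d_i(A_i\cap A_j)+d_j(A_i\cup A_j)\le d_i(A_i)+d_j(A_j),
\]
and hence $A_i\subseteq A_j$. Thus all the sets $A_i$ and $A_i\cup c_i$ form a chain, and they have bounded order.

This chain cuts $a$ into consecutive sets of bounded order. Partition each of them by Lemma~\ref{cover}. This gives (a). By the choice of the $c_i$, no resulting strip is blocking. The strands use no edge inside a star. This gives (b).
\end{proof}

For each strip we fix such a partition and call its members the \emph{children} of the strip. The \emph{children} of a star are the stars centred in the frames of its flaps. The \emph{descendants} of an atom are the atom itself, its children, their children, and so on.

\section{The structure of a counterexample}\label{arrays}

Suppose that Theorem~\ref{main} fails, and take $k$-rich graphs $G_{ij}$ as in \eqref{rado}. We define numbers $h_j$ and graphs $G'_{jl}$ by recursion on $j$. Let $h_j\ge j+2$ exceed the numbers of vertices and edges of all $G'_{ij}$ with $i<j$. Attach a dummy leaf as a root to each component of $G_{jl}$, apply Lemma~\ref{normal} with $h=h_j$, and let $G'_{jl}$ be the disjoint union of the results.

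The graph $G_{ij}$ immerses in $G'_{ij}$. As profiles are preserved, it does not immerse in $G'_{jl}$. So, for $G(X)=G'_{x_0x_1}$, no $G(X)$ immerses in $G(X^+)$. From now on, \emph{bounded} means bounded independently of $X$. We often omit the argument $X$.

\subsection{Good pieces}

A \emph{piece} is an array of sets $A(X)\subseteq V(G(X))$ of bounded order. It is \emph{bad} if its order is constant and its boundary edges can be numbered so that, for every $X$, the set $A(X)$ has no model in $A(X^+)$ that respects the numbering. It is \emph{good} if it is bad on no subdomain. For a good piece and any numbering, such a model exists for all $X$ after thinning. A piece is \emph{tame} if, on every subdomain, every piece taut in it is good. A single vertex of bounded degree is tame.

\begin{lemma}\label{union}
The union of two tame pieces is tame.
\end{lemma}
\begin{proof}
Let $B$ be taut in $A_1\cup A_2$. Then $B\cap A_i$ is taut in $A_i$. Uncrossing these two sets partitions $B$ into good pieces $C_1$ and $C_2$. Fix a numbering of $\partial B$. After thinning, we can number $\partial C_1$ and $\partial C_2$ so that the positions of their common edges, and of each numbered edge of $\partial B$, do not depend on $X$. Models of $C_1$ and $C_2$ then combine into a model of $B$.
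\end{proof}

A \emph{pocket} of $W$ is a proper subset that is taut in $W$. Every proper subset of $W$ of order at most $d(W)$ lies in a pocket. A bad piece $W$ is \emph{critical} if every piece consisting of pockets of $W$ is good, and hence tame.

\begin{lemma}\label{critical}
After thinning, every bad piece has a critical piece taut in it.
\end{lemma}
\begin{proof}
Take a bad taut piece of least order, over all subdomains. For numbered sets of this order, write $A'\sqsubseteq A$ if $A'\subseteq A$ and equally numbered boundary edges are joined by edge-disjoint paths through $A\sm A'$. Lemma~\ref{mba} gives a minimal bad piece $W$. A bad pocket of $W$ would have the same order as $W$. After thinning, its linkage to $\partial W$ would induce a constant permutation of the numbers. Renumbering by this permutation keeps the pocket bad, contrary to minimality.
\end{proof}

A critical piece of order zero is not a union of two pockets, so after thinning it is a single component. We replace $G(X)$ by such a component. Thus $G(X)$ is a normal graph, and $V=V(G(X))$ is critical.

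\begin{proposition}\label{tangle}
After thinning, there are tangles in the graphs $G(X)$ whose orders tend to infinity, and pieces $W_1\supseteq W_2\supseteq\cdots$, each defined and bad on a tail of the domain, with the following properties.
\begin{enumerate}
\item[(a)] Each $V\sm W_n$ is eventually firm.
\item[(b)] For every $c$ there is $\nu(c)$ such that every piece of order at most $c$ that is firm in $W_{\nu(c)}$ is good. Moreover, for all $s\ge n\ge\nu(c)$, eventually every set of order at most $c$ that is firm in $W_s$ is firm in $W_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call $A\subseteq W$ \emph{closed} in $W$ if $d(A\cup T)\ge d(A)$ for every subset $T$ of a pocket of $W$. If $A$ is closed, submodularity shows that $A\cap P$ is taut in $P$ for every pocket $P$, and that every set taut in $A$ is closed.

Start with $W_1=V$. If, on some subdomain, a bad piece is a proper closed subset of $W_n$, let $W_{n+1}$ be a critical piece taut in it. Write $c_n=d(W_n)$.

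\medskip\noindent\emph{Case 1: the process stops.} Let $W$ be its last piece, put $c=d(W)$, and redefine every $W_n$ to be $W$. All proper closed pieces in $W$ are tame. By Lemma~\ref{union}, we can thin so that for every $r$, eventually,
\begin{enumerate}
\item[(1)] $W$ is not the union of two proper closed subsets of order at most $r$;
\item[(2)] $W$ is not covered by $r$ pockets and at most one vertex of degree at most $r$.
\end{enumerate}
Call $A$ small if $A\cap W$ is covered by at most $d(A)+c$ pockets. Each of $A\cap W$ and $W\sm A$ becomes closed after at most $d(A)+c$ additions of subsets of pockets, each lowering the order. By (1), one of them becomes $W$, so the other is covered by that many pockets. With (2), this shows that we have tangles whose orders tend to infinity.

A subset of $W$ of order less than $c$ lies in a pocket, so it is not big. This gives (a). A piece $B$ firm in $W$ lies in a union $T$ of boundedly many pockets. The piece $T$ is tame and, by (2), eventually small. Hence $B$ is eventually taut in $T$, and is good. This gives (b).

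\medskip\noindent\emph{Case 2: the process does not stop.} The piece $W_{n+1}$ is closed in $W_n$. If it lay in a pocket, it would be taut in that pocket, and so good. Therefore $c_{n+1}>c_n$.

By induction, $W_t$ is closed in $W_n$ for all $t>n$. Indeed, let $T$ be a subset of a pocket $P$ of $W_n$. Then $W_t\cap P$ has order at most $c_n<c_t$, so it lies in a pocket of $W_t$. Hence
\[
d(W_{t+1}\cup T)\ge d(W_{t+1}\cup(T\cap W_t))+d(W_t\cup T)-d(W_t)\ge d(W_{t+1}).
\]
By Lemma~\ref{union}, we may thin at stage $t$ so that
\begin{equation}\label{two}
\text{$W_t$ is never the union of two sets of order less than $c_t$.}
\end{equation}
Let $p(A)$ count the edges of $\partial W_t$ whose end in $W_t$ lies in $A$. Then $d(A\cap W_t)\le p(A)+d(A)$. By \eqref{two}, $p(A)\le d(A)$ or $p(V\sm A)\le d(A)$. So the condition $p(A)\le d(A)$ defines a tangle of order $\lfloor c_t/3\rfloor$. We use this tangle, with $t$ tending slowly to infinity with $x_0$.

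Fix $n$, and let $t$ be large. Suppose that a big set $A\subseteq W_n$ has order less than $c_n$. It lies in a pocket $P$ of $W_n$. The sets $W_t\cap P$ and $W_t\sm A$ cover $W_t$, and have orders at most $c_n$ and $2c_n$. This contradicts \eqref{two}, and so (a) holds. It also follows that every set of order less than $c_n$ that is firm in $W_n$ is a pocket of $W_n$.

Choose $\nu(c)$ with $c_{\nu(c)}>c$. The first part of (b) follows. For the second part, let $B$ be firm in $W_s$, and let $P$ be a small set of least order between $B$ and $W_n$. Then $P$ is a pocket of $W_n$, so $d(B)\le d(W_s\cap P)\le d(P)$.
\end{proof}

\subsection{Wide atoms}

Let $t=t(X)$ tend to infinity slowly. In $G(X)$, mark the ends of the edges of $\partial W_1,\dots,\partial W_t$. Take a controlled router of order $t$ and mark a non-heavy vertex in each member. If such a vertex has attachments, mark also $t$ of its dummy leaves. If $t$ grows slowly enough, there are at most $h_{x_0}$ marks, and no marked vertex is heavy. Truncate the tangle to order $t$.

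By Lemma~\ref{cover}, partition $V$ into at most $\mu(x_0)$ \emph{top atoms}, for some function $\mu$. Each $W_n$ is eventually a union of top atoms that contains their envelopes. We write $\kappa(x_0)$ and $\lambda(x_0)$ for the bounds of Section~\ref{single}. The marks ensure that
\begin{equation}\label{small}
\text{every set of order less than $t$ inside the envelope of an atom is small.}
\end{equation}
Indeed, a big set contains a member of the router, and hence an edge and the marked vertex of that member. It could therefore only lie in a top star with a marked centre and some attachments. But then it is adjacent to $t$ opened leaves outside that star.

By \eqref{small} and Lemma~\ref{strip}(b), any small set of bounded order can eventually be \emph{rounded} to a small union of top atoms, without increasing its order. Only the atoms that it splits are added or removed.

An array of atoms is \emph{wide} if the largest size of a free subset of its boundary tends to infinity.

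\begin{lemma}\label{narrow}
After thinning, every array of atoms is wide or is contained in a small piece.
\end{lemma}
\begin{proof}
Suppose that a maximal free set $Z\subseteq\partial a$ has bounded size. Every other edge of $\partial a$ is incident with $Z^*$, so $d(Z^*\cup a)\le d(Z^*)+|Z|$. The set $a\sm Z^*$ has bounded order, and is small by \eqref{small}. Hence $Z^*\cup a$ is small.
\end{proof}

\begin{lemma}\label{inside}
Let $r<h_{x_0}$, and let $a$ be an atom of $G(X)$ with a free set of more than $3r$ boundary edges. Then every connected small set $B$ of order at most $r$ that meets $a$ lies in the envelope of $a$. If $a$ is a star, then $B$ avoids its centre.
\end{lemma}
\begin{proof}
A set containing the centre of a star is incident with its whole boundary. If $a$ is a strip and $B$ leaves its envelope, then $B$ meets more than $r$ blocks, and so contains one. Then $B$ contains all but $r$ strands, and is incident with all but $2r$ edges of $\partial a$. Both cases contradict freeness.
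\end{proof}

Fix a wide array $e$ of top atoms. A \emph{hull} of a descendant $a$ of $e(X)$ is a connected set $K\supseteq a$ that lies in the envelope of $e(X)$ and satisfies $d(K)\le d(a)$. For descendants $a$ of $e(X)$ and $a'$ of $e(X^+)$, write $a\to a'$ if $a$ has a hull $K$ for which one of the following holds.
\begin{enumerate}
\item[(P)] $K$ has a model in a connected firm set of order at most $\kappa(x_0)$ that meets $a'$.
\item[(H)] Some descendant of $a'$ has a free set of $d(K)$ boundary edges and $d(K)$-hosts $K$.
\end{enumerate}
This relation is preserved when $a'$ is replaced by an ancestor.

\begin{lemma}\label{step}
Let $a$ be a wide array of descendants of $e$. Suppose that, for every $X$ and every child $b$ of $a(X)$, some child $b'$ of $a(X^+)$ satisfies $b\to b'$. Then for every function $r\ge\kappa$, after thinning, $a(X^+)$ $r(x_0)$-hosts a hull of $a(X)$ for every $X$.
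\end{lemma}
\begin{proof}
Write $a=a(X)$, $a'=a(X^+)$, $\kappa=\kappa(x_0)$, and $\lambda=\lambda(x_0)$. Thin so that $h_{x_1}$, the order of the tangle of $G(X^+)$, and the size of a free subset of $\partial a'$ are very large in terms of $x_0$. We may also assume that $a$ and $a'$ are both strips, or both real vertices, or both stars with dummy centres. In the last case we may assume that $a'$ has at least as many heavy vertices as $a$, since an integer array cannot always decrease from $X$ to $X^+$.

Let $K_1,\dots,K_n$ be the hulls of the children of $a$ given by the hypothesis. We first extend their models outwards.

In case (P), Lemma~\ref{inside} places the firm set in a flap of $a'$ if $a'$ is a star, and in the envelope of $a'$ if it is a strip. By \eqref{small} it is taut there. So the model extends to a model in this flap or envelope.

In case (H), let $b''$ be the descendant that hosts $K_i$. By \eqref{small}, every set between $b''$ and $a'$ has order at least $d(K_i)$. So there are $d(K_i)$ edge-disjoint paths from $\partial b''$ to the boundary of its flap if $a'$ is a star, and to $\partial a'$ if it is a strip. Choose the first edges of these paths as terminals, and extend the model along them.

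\medskip\noindent\emph{Stars.} Uncross the sets $K_i$ and the singletons formed by the centre and the heavy vertices of $a$, so as to cover $a$. Let $U$ be the union of the parts. There are at most $h_{x_1}$ nonempty parts. So each part of a hull can be placed in its own copy of a flap of $a'$. Send heavy singletons to distinct heavy vertices, and the central singleton to the centre. Every boundary edge of every part now reaches the centre of $a'$, where any connections can be made.

Let $K$ be a set of least order between $a$ and $U$, and inclusion-minimal subject to this. It is a hull of $a$, and it is taut in $U$. So its boundary edges also reach the centre, and can be led to any edges of $\partial a'$. Thus $a'$ $r(x_0)$-hosts $K$.

\medskip\noindent\emph{Strips.} Let $w$ be the width of $a'$. In case (P), at least $w-\kappa$ strands avoid the firm set. In case (H), Lemma~\ref{children}(b) gives $w/2$ crossing paths that use no edge inside $b''$. In both cases, only the $d(K_i)$ terminal paths of the extended model can share edges with these paths. By Lemma~\ref{reroute} and equality of folios, $a'$ contains a model of $K_i$ together with at least $w/2-2\kappa$ further crossing paths.

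Put a copy of $a'$ on each side of this one, and use Lemma~\ref{strip}(c) in the two outer copies. Since three copies have the same folio as one, $a'$ $r'$-hosts $K_i$. Here $r'$ may be any prescribed function of $x_0$. Hence $a'$ also $(r'-\kappa)$-hosts every set taut in $K_i$.

Cover $a$ by nonempty sets $Q_1,\dots,Q_m$, each contained in some $K_i$, minimizing first the sum of their orders and then the sum of their sizes. As in Lemma~\ref{uncross}, they are disjoint and taut in their hulls. We may assume that they are connected. Each meets $a$ and has order between $1$ and $\kappa$. At most $\kappa$ of them lie inside any one child, as otherwise we could replace them by the hull of that child.

Order the $Q_j$ by the first child $b_i$ that they meet. Consider an initial segment of this order that ends at a set whose first child is $b_i$. Its union contains $b_1\cup\dots\cup b_{i-1}$. A member with a neighbour outside this union either lies inside $b_i$, or is incident with $\partial b_i$ or $\partial(b_1\cup\dots\cup b_{i-1})$. By Lemma~\ref{children}(a), the union therefore has order at most $\kappa(2\lambda+3\kappa)$.

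Put $U=Q_1\cup\dots\cup Q_m$, and place $Q_j$ in the $j$th of $m$ consecutive copies of $a'$. Route along this chain the edges between different $Q_j$, the edges of $\partial U$, and any prescribed extra pairs. The number of paths meeting one copy is bounded in terms of $x_0$, independently of $m$. So each copy performs its share if $r'$ is large enough. The chain has the same folio as $a'$, and $G(X)$ has fewer than $h_{x_1}$ vertices and edges. Hence $a'$ $(r(x_0)+d(U))$-hosts $U$. Choosing $K$ between $a$ and $U$ as before completes the proof.
\end{proof}

\begin{proposition}\label{wide}
For every wide array $e$ of top atoms and every function $r\ge\kappa$, after thinning, $e(X^+)$ $r(x_0)$-hosts a hull of $e(X)$ for every $X$.
\end{proposition}
\begin{proof}
We claim that no array of descendants of $e$ is bad for $\to$. Otherwise, by Lemma~\ref{mba}, take a bad array $a$ that is minimal for the descendant order, and apply Lemma~\ref{narrow} to it.

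Suppose that $a$ lies in a small piece. Let $B\supseteq a$ be a connected small set of least order. It is firm, and $d(B)\le d(a)$ by \eqref{small}. By Lemma~\ref{inside}, it eventually lies in the envelope of $e$. As $e$ is wide, this envelope eventually lies in any given $W_n$. So $B$ is good by Proposition~\ref{tangle}(b). Then (P) gives $a(X)\to a(X^+)$ for some $X$, a contradiction.

Suppose that $a$ is wide. After thinning, the hypothesis of Lemma~\ref{step} holds. Otherwise we could choose, for every $X$ in a subdomain, a child of $a(X)$ related to no child of $a(X^+)$, and these children would form a smaller bad array. Lemma~\ref{step} now gives $a(X)\to a(X^+)$ by (H), again a contradiction.

This proves the claim. The same selection argument now lets us apply Lemma~\ref{step} to $e$ itself.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Put $r(m)=2(m+\kappa(m)\mu(m))$ and $c_n=d(W_n)$. Let $a\subseteq W_n(X)$ and $a'\subseteq W_n(X^+)$ be top atoms. An \emph{$n$-site} for $a$ at $a'$ consists of a set $K$ with $a\subseteq K\subseteq W_n(X)$ and $d(K)\le d(a)$, a \emph{body}, and a set of $d(K)$ \emph{ports}. There are two kinds.
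\begin{enumerate}
\item[(P)] The body is a connected union $B\supseteq a'$ of top atoms that is firm in $W_n(X^+)$ and contains a model of $K$. The set of ports is $\partial B$.
\item[(H)] The body is $a'$, and it $r(x_0)$-hosts $K$. The ports form a free subset of $\partial a'$.
\end{enumerate}

\paragraph{The construction.}
We construct increasing sequences $(n_t)$ and $(m_t)$, and domains $M_0\supseteq M_1\supseteq\cdots$ with $m_t\in M_{t-1}$ and $m_t<\min M_t$. For every infinite $Y\subseteq M_t$ we choose a top atom $a_t(Y)\subseteq W_{n_t}(\{m_t\}\cup Y)$. On $M_t$ we also choose a small piece $S_t$ and finitely many wide arrays of top atoms, called \emph{special}, which are distinct at every $Y$. We maintain the following.
\begin{equation}\label{inv}
\begin{minipage}{.85\textwidth}
For $s\le t$ and $Y\subseteq M_t$, every top atom of $G(Y)$ at which $a_s(Y)$ has an $n_s$-site is special or lies in $S_t(Y)$.
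\end{minipage}
\end{equation}
Initially $S_0=\emptyset$ and nothing is special. Suppose that step $t$ is complete.

\paragraph{The core.}
For $n>n_t$, let $c_n+\rho_n(X)$ be the least order of a small set containing $V\sm W_n$ and all top atoms inside $S_t$. Eventually $0\le\rho_n\le d(S_t)$. Choose $n$ and a subdomain on which $\rho_n$ is a constant $\rho$, with $\rho$ as small as possible. By rounding, the least order is attained by a union $C_0$ of top atoms. Write $c=d(C_0)$.

Take $n_{t+1}\ge\max\{n,\nu(2c)\}$, and put $W=W_{n_{t+1}}$ and $C=C_0\cup(V\sm W)$. The small set $C_0\sm W$ contains $V\sm W_n$. Hence
\[
d(C)\le c+d(W)-d(C_0\sm W)\le d(W)+\rho .
\]
By the choice of $\rho$, the set $C$ is firm after thinning.

Put $K_0=C\cap W=C_0\cap W$. As $\partial W$ is free, $d(K_0)\le2c$. Moreover, $K_0$ is firm in $W$. To see this, write $p(D)$ for the number of edges of $\partial W$ incident with $D\subseteq W$. For a small set $D$ between $K_0$ and $W$ of order at most $2c$,
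\[
d(D)=d(D\cup(V\sm W))-d(W)+2p(D)\ge d(C)-d(W)+2p(K_0)=d(K_0).
\]
So $K_0$ is good by Proposition~\ref{tangle}(b).

Fix a numbering of $\partial W$ that witnesses that $W$ is bad. After thinning, the following hold for all $X$.
\begin{itemize}
\item The same numbered edges of $\partial W$ are incident with $K_0$ at $X$ and at $X^+$. Some model of $K_0(X)$ in $K_0(X^+)$ sends each of them to its counterpart.
\item Each special atom $e(X)$ is disjoint from $C(X)$, and $e(X^+)$ $r(x_0)$-hosts a hull of $e(X)$. This uses Proposition~\ref{wide}.
\end{itemize}

\paragraph{Placing the atoms.}
Choose a large $m=m_{t+1}$ in the current domain. We require $m\ge d(C)$. We also require that the following hold whenever $x_0\ge m$, for all indices $n\le n_{t+1}$: the tangle has order more than $2c_n$, the ends of $\partial W_n$ are marked, and the eventual statements of Proposition~\ref{tangle} hold for orders up to $t+1$.

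Thin so that the remaining elements are very large in terms of $m$. For $Y$ in the resulting domain, put $X=\{m\}\cup Y$, so that $X^+=Y$.

Start with the free set $Z=\partial C(Y)$. For each special $e$, take a site of kind (H) for $e(X)$ at $e(Y)$ whose ports are independent of $Z$, and add the ports to $Z$. This is possible by Lemma~\ref{confine}(a), since $e$ is wide and at most $d(Z^*)$ edges of a free set are incident with $Z^*$.

Next consider in turn the top atoms of $G(X)$ that are neither special nor inside $C(X)$. For each, look for an $n_{t+1}$-site whose body is not inside $C(Y)$ and not incident with $Z$, and whose ports are independent of $Z$. Add its ports to $Z$. Throughout, $|Z|\le r(m)/2$.

We claim that this procedure gets stuck. Suppose that it does not. As in the proof of Lemma~\ref{normal}, the bodies are disjoint from each other and from $C(Y)$. The set $C(X)$ and the sets $K$ of the sites cover $V(G(X))$. Uncross them into a partition. The part $Q_0\subseteq C(X)$ contains the complement of $W(X)$.

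The model of $K_0$ embeds $Q_0\cap W(X)$ and respects the numbered edges. As $Q_0$ is taut in $C(X)$, it also continues the edges of $\partial Q_0$ to distinct edges of $\partial C(Y)$. The path for a numbered edge starts with its counterpart. Similarly, the boundary edges of every other part are assigned distinct ports of its site.

For each edge between two parts, pair the two corresponding edges of $Z$, and leave the other edges of $Z$ as singletons. Apply Lemma~\ref{link}, with $D$ the union of $C(Y)$ and the bodies of kind (P). This gives edge-disjoint connections through $W(Y)\sm D$. Contract each body of kind (H), and shorten the connections to paths. Each such body is now met by at most $|Z|/2$ paths. Since it $r(m)$-hosts its set $K$, it accommodates both its part and the paths passing through it. We obtain a model of $W(X)$ in $W(Y)$ that respects the numbering. This contradicts the badness of $W$.

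Let $a_{t+1}(Y)$ be the atom at which the procedure gets stuck, and let $Z$ be the current free set. Consider any $n_{t+1}$-site for this atom, at a top atom $a'$.
\begin{itemize}
\item If it is of kind (P), its body $B$ lies in $C\cup Z^*$. This is clear if $B$ lies in $C$ or is incident with $Z$, and it follows from Lemma~\ref{confine}(b) if $B$ is firm. Otherwise $B$ has a connected small superset of smaller order. That superset leaves $W$, so it is incident with $\partial C\subseteq Z$, and lies in $Z^*$.
\item If it is of kind (H), then by Lemma~\ref{confine}(a) the atom $a'$ lies in $C\cup Z^*$ or is incident with $Z\cup\partial Z^*$.
\end{itemize}
The number of top atoms incident with $Z\cup\partial Z^*$ is bounded independently of $Y$. After thinning, they form finitely many arrays, each of which is wide or lies in a small piece (Lemma~\ref{narrow}). Declare the wide ones special, discarding repetitions. Let $S_{t+1}$ be the union of $C$, $Z^*$, and these small pieces. Then \eqref{inv} holds on a suitable domain $M_{t+1}$.

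\paragraph{The contradiction.}
On the domain $\{m_1,m_2,\dots\}$, define $a(X)=a_s(X^+)$, where $x_0=m_s$. If $x_1=m_{t+1}$, then $X^+\subseteq M_t$, and the atom $a(X^+)$ is neither special at step $t$ nor inside $S_t(X^+)$. By \eqref{inv},
\begin{equation}\label{nosite}
\text{$a(X)$ has no $n_s$-site at $a(X^+)$.}
\end{equation}
Apply Lemma~\ref{narrow} to $a$. If $a$ is wide, Proposition~\ref{wide} gives a site of kind (H), contradicting \eqref{nosite}.

Otherwise $a$ lies in a small piece $S$. As $\partial W_{n_s}$ is free, $S\cap W_{n_s}$ has order at most $2d(S)$. Let $B(X)$ be a small set of least order between $a(X)$ and $W_{n_s}(X)$. After rounding it and taking a component, it is a connected union of top atoms. After thinning it has constant order $c$, and $c\le d(a)$ by \eqref{small}. For large $s$, Proposition~\ref{tangle}(b) and the choice of the $m_t$ show that $B(X)$ is firm in $W_{\nu(c)}(X)$, and that $B(X^+)$ is firm in $W_{n_s}(X^+)$. So $B$ is good, and a model of $B(X)$ in $B(X^+)$ gives a site of kind (P). This contradicts \eqref{nosite} and proves Theorem~\ref{main}.\qed

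\section{Consequences for parameters and class properties}\label{consequences}

In this section, $\mathcal U$ is any class of $k$-rich graphs, for instance one of those in Corollary~\ref{classes}. A subclass of $\mathcal U$ is \emph{closed} if it is downward closed in $\mathcal U$ under immersion. The deductions below are those of \cite{PPT}. Theorem~\ref{main} supplies their hypothesis.

\begin{corollary}[Finite universal obstructions]
Let $\mathsf p$ be an immersion-monotone parameter on $\mathcal U$. There are finitely many immersion-increasing sequences $\langle H^1_t\rangle_{t\in\N},\dots,\langle H^q_t\rangle_{t\in\N}$ in $\mathcal U$ and a function $f$ such that, for all $G\in\mathcal U$ and $t\in\N$,
\begin{enumerate}
\item if $\mathsf p(G)\le t$, then no $H^i_{f(t)}$ immerses in $G$;
\item if no $H^i_t$ immerses in $G$, then $\mathsf p(G)\le f(t)$.
\end{enumerate}
\end{corollary}
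\begin{proof}
By Theorem~\ref{main}, every closed subclass on which $\mathsf p$ is unbounded contains one of finitely many minimal such subclasses $\mathcal D_1,\dots,\mathcal D_q$. No $\mathcal D_i$ is the union of two proper closed subclasses. So $\mathcal D_i$ is directed, and it has an increasing cofinal sequence $\langle H^i_t\rangle_{t\in\N}$. The parameter tends to infinity along each sequence, which gives the first statement. The graphs of $\mathcal U$ that exclude $H^1_t,\dots,H^q_t$ form a closed subclass containing no $\mathcal D_i$, which gives the second.
\end{proof}

\begin{corollary}[Class properties]
Let $\mathbb P$ be a set of closed subclasses of $\mathcal U$ that is downward closed under inclusion. Then $\mathbb P$ has finitely many minimal non-members. Moreover, there is a polynomial-time algorithm that, given a finite set $\mathcal Z$ of graphs, decides whether the class of $\mathcal Z$-immersion-free graphs of $\mathcal U$ belongs to $\mathbb P$.
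\end{corollary}
\begin{proof}
Finiteness follows from Theorem~\ref{main}. The answer is positive exactly when the immersion closure of each minimal non-member contains a graph of $\mathcal Z$. Membership in each of these fixed closures can be tested in polynomial time \cite{RS23,GKMW}.
\end{proof}

As in \cite{PPT}, the existence proof for this algorithm is not constructive.

\section{Conclusion}

We proved the $\omega^2$-well-quasi-ordering conjecture for immersions on $k$-rich graphs. Richness was needed only in Lemma~\ref{router}, to make large tangles control routers. Any counterexample to the full immersion conjecture must therefore involve walls with arbitrarily many diagonal vertices that are pairwise separated by $3$-edge-cuts. In a flat cubic wall, paths cannot cross, so the cyclic order of their ends has to be respected. Our argument does not deal with this, and the same difficulty arises for minors. It also remains open whether the $k$-rich graphs are better-quasi-ordered by immersion.

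\end{document}
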